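\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{exa}{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\hvp}{\widehat{\varphi}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Discrete orbits and Fourier coefficients]
{On discrete orbits for cylindrical transformations with small Fourier coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study discrete orbits of the maps $(x,y)\mapsto(x+\al,y+\vp(x))$ of the cylinder, where $\al$ is irrational and $\vp$ is continuous with zero mean. Fr\k{a}czek and Lema\'nczyk asked whether such orbits can exist when $\hvp(k)=O(1/|k|)$. We show that they can, over every irrational rotation. More generally, for each rate of decay $\ga_k$ with $k\ga_k$ nonincreasing, we determine all rotations over which discrete orbits are compatible with $\hvp(k)=O(\ga_{|k|})$. On the other hand, if $\hvp(k)=O(1/|k|)$, then for every irrational rotation the points whose ergodic sums tend to infinity form a set of Hausdorff dimension zero.
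\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Since the work of Poincar\'e on curves defined by differential equations, the maps $(x,y)\mapsto(x+\al,y+\vp(x))$ have served as basic models of dynamics on a noncompact space. Here $x$ belongs to the circle, $y$ is real, $\al$ is irrational, and $\vp$ is continuous. If the mean of $\vp$ is not zero, all orbits drift to infinity. If $\vp$ is a continuous coboundary, the cylinder is a union of invariant circles. In the remaining case there is a dense orbit \cite{GH}, and almost every orbit is recurrent \cite{At}. Besicovitch discovered that some orbits of such a map may nevertheless be discrete \cite{Be}. A map with both dense and discrete orbits is now called a {\em Besicovitch transformation}.

This phenomenon requires some irregularity of $\vp$. If $\vp$ has bounded variation, the Denjoy--Koksma inequality bounds its ergodic sums at the denominators of $\al$, uniformly on the circle. Hence no orbit is discrete; in fact, a transitive map of this kind has no minimal sets \cite{MS}. For many purposes of ergodic theory, bounded variation can be replaced by the weaker condition $\hvp(k)=O(1/|k|)$. Under this condition the Denjoy--Koksma inequality holds in $L^2$ \cite{ALMN}, and the corresponding special flows are not mixing \cite{Le}.

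Let us recall what is known about discrete orbits. Fr\k{a}czek and Lema\'nczyk constructed Besicovitch transformations over every irrational rotation \cite{FL}. For almost every $\al$ they obtained examples where the points $x$ with discrete orbits form a set of Hausdorff dimension at least $1/2$. Dymek raised this dimension to $1$ \cite{Dy}, and Kochergin gave H\"older examples with any exponent less than $1$ \cite{Ko}. Concerning Fourier coefficients, the best result that we know of is in \cite{FL}: for certain Liouville numbers $\al$ there are examples with $\hvp(k)=O(\log|k|/|k|)$. Problem 1 of \cite{FL} asks whether the logarithm can be removed. That is, do there exist an irrational $\al$ and a continuous $\vp$ with $\hvp(k)=O(1/|k|)$ which give a Besicovitch transformation?

\medskip

Here is a summary of our results. The answer to this question is positive for every irrational $\al$, and $1/|k|$ is not the critical rate. Let $\ga_k>0$ be a sequence such that $k\ga_k$ is nonincreasing, and let $q_j$ be the denominators of $\al$. A Besicovitch transformation with $\hvp(k)=O(\ga_{|k|})$ exists if and only if
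$$
(\log q_j)\sum_{k\ge q_{j+1}}\ga_k\ \longrightarrow\ \infty .
$$
Orbits which travel from one end of the cylinder to the other obey a different criterion, independent of $\al$: they occur if and only if $\sum\ga_k=\infty$. See Theorem~\ref{main_thm}. When this series diverges, an orbit can escape faster than any prescribed sublinear function of time. See Proposition~\ref{fast_prop}.

For example, let $\ga_k=1/(k\log^s(k+1))$. Discrete orbits occur over all irrational rotations if $s\le1$, over almost all rotations if $1<s<2$, and over none if $s\ge2$. See Corollary~\ref{log_cor}.

Thus the uniform Denjoy--Koksma inequality fails for the class $O(1/|k|)$. However, its main consequence fails only on a very small set. For any continuous function of this class with zero mean and any irrational $\al$, the points whose ergodic sums tend to infinity form a set of Hausdorff dimension zero. See Theorem~\ref{dim_thm}. The packing dimension of this set may be $1$. See Example~\ref{pack_exa}.

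\medskip

A few words on the proofs are in order. As in \cite{FL}, our examples are sums of coboundaries, and we borrow from there the device of nonnegative transfer functions vanishing at a common point. The transfer functions in \cite{FL} have periods $1/q_j$. In our basic example all frequencies take part, and we gain a logarithmic factor from the $L^1$ norm of a conjugate Dirichlet kernel. For the dimension theorem we sort the frequencies $k$ according to the sizes of $k$ and of $k\al\bmod1$. Gallagher's method for the large sieve \cite{Ga} shows that a large value of one of the resulting trigonometric polynomials nearly determines a block of binary digits of $x$. If $x$ escapes, these blocks cover most of the digits.

\medskip

The paper has three sections. In section~\ref{setting} we fix the terminology and state the classical facts that we use. Section~\ref{existence} contains the constructions and the criteria for existence of discrete orbits. Section~\ref{dimension} deals with the size of the set of escaping points; it can be read independently of section~\ref{existence}.

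\section{The setting and basic facts}\label{setting}

Set $X=\R/\Z$ and $e(x)=e^{2\pi ix}$. We write $\|x\|$ for the distance from $x$ to $\Z$. A function on $X$ is {\em centered} if its integral vanishes. Throughout the paper $\al$ is irrational.

\subsection{Cylindrical transformations}
\hfill\break
Let $\vp:X\to\R$ be continuous and centered. The {\em cylindrical transformation} $\rho_{\al,\vp}(x,y)=(x+\al,y+\vp(x))$ has iterates $(x,y)\mapsto(x+n\al,y+\vp_n(x))$, where $\vp_0=0$ and, for $n>0$,
$$
\vp_n(x)=\sum_{i=0}^{n-1}\vp(x+i\al),\qquad \vp_{-n}(x)=-\vp_n(x-n\al).
$$

\begin{defin}
A point $x\in X$ is {\em escaping} if $|\vp_n(x)|\to\infty$ as $n\to+\infty$ or as $n\to-\infty$. It is {\em discrete} if both relations hold. It is {\em crossing} if $\vp_n(x)$ tends to $+\infty$ in one direction of time and to $-\infty$ in the other.
\end{defin}

Since $\vp$ is bounded, ergodic sums which tend to infinity in modulus eventually have a constant sign. By a theorem of Gottschalk and Hedlund \cite{GH}, the map $\rho_{\al,\vp}$ has a dense orbit unless $\vp(x)=g(x+\al)-g(x)$ for a continuous $g$. In the latter case all ergodic sums are bounded. Hence $\rho_{\al,\vp}$ is a Besicovitch transformation iff $\vp$ has a discrete point.

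\subsection{Denominators and Dirichlet kernels}
\hfill\break
Let $p_j/q_j$ be the convergents of $\al$, with $q_0=1$. We have $q_{j+2}\ge2q_j$. For $j\ge1$ we also have \cite{Kh}
\begin{equation}\label{cf_eq}
\frac1{2q_{j+1}}<|q_j\al-p_j|<\frac1{q_{j+1}},\qquad
\|k\al\|>\frac1{2q_j}\ \mbox{ if }\ 0<|k|<q_j.
\end{equation}
We use the Denjoy--Koksma inequality \cite{He} in the following form. If $g$ is a function of bounded variation on $X$ and $B$ is a set of $q_j$ consecutive integers, then
\begin{equation}\label{dk_eq}
\Big|\sum_{k\in B}g(k\al)-q_j\int_Xg\Big|\le\Var(g).
\end{equation}

For $k\ne0$ set $d_j(k)=|\sin(\pi q_jk\al)/\sin(\pi k\al)|$. The $k$-th Fourier coefficient of $\vp_{q_j}$ has modulus $|\hvp(k)|\,d_j(k)$. By equation~\eqref{cf_eq},
\begin{equation}\label{d_eq}
d_j(k)\le\min\Big(q_j,\ \frac1{2\|k\al\|},\ \frac{\pi|k|}{2q_{j+1}\|k\al\|}\Big).
\end{equation}

\begin{lem}\label{block_lem}
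Let $j\ge1$, and let $B$ be a set of at most $q_j$ consecutive integers.

\noindent{\em 1.} For any $\delta\ge0$, at most $1+4q_j\delta$ elements $k\in B$ satisfy $\|k\al\|\le\delta$.

\noindent{\em 2.} If $0\notin B$, then
$$
\sum_{k\in B}d_j(k)\le4q_j(1+\log q_j),\qquad \sum_{k\in B}d_j(k)^2\le27q_j^2.
$$
\end{lem}
\begin{proof}
By equation~\eqref{cf_eq}, the points $k\al$, $k\in B$, are more than $1/(2q_j)$ apart. This gives claim 1. Thus the $l$-th smallest of the numbers $\|k\al\|$ is at least $(l-1)/(4q_j)$. By equation~\eqref{d_eq}, the corresponding $d_j(k)$ is at most $4q_j/l$. Summing over $l$, we get claim 2.
\end{proof}

\subsection{Majorants and Fourier series}

\begin{defin}
A {\em majorant} is a sequence $\ga=(\ga_k)_{k\ge1}$ of positive numbers such that $k\ga_k$ is nonincreasing. We denote by $\FF(\ga)$ the space of continuous, centered functions $\vp:X\to\R$ with $\hvp(k)=O(\ga_{|k|})$. We set $\Ga(N)=\sum_{k\ge N}\ga_k\in(0,\infty]$.
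\end{defin}

We need three standard facts; see \cite{Zy}. First, if $\vp$ is continuous and $\hvp(k)=O(1/|k|)$, then the symmetric partial sums of its Fourier series converge to $\vp$ uniformly. Second, a trigonometric polynomial $P$ of degree $n$ and period $2\pi$ satisfies Bernstein's inequality in $L^1$, that is, $\|P'\|_1\le n\|P\|_1$. Third, the Fej\'er kernel
$$
F_N(x)=\sum_{|k|<N}\Big(1-\frac{|k|}N\Big)e(kx)=\frac{\sin^2\pi Nx}{N\sin^2\pi x}
$$
is nonnegative, and $F_N(x)\ge4N/\pi^2$ for $\|x\|\le1/(2N)$.

\section{Existence of discrete orbits}\label{existence}

\subsection{Summable majorants}
\hfill\break
We begin with a substitute for the Denjoy--Koksma inequality.

\begin{prop}\label{upper_prop}
Let $\ga$ be a summable majorant, and let $\vp\in\FF(\ga)$ satisfy $|\hvp(k)|\le\ga_{|k|}$. Then the following holds.

\noindent{\em 1.} For all $j\ge1$ and $x\in X$ we have
$$
|\vp_{q_j}(x)|\le40\,\Ga(1)+8\,\Ga(q_{j+1})\log q_j.
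$$
\noindent{\em 2.} The function $\vp$ has no crossing points.
\end{prop}
\begin{proof}
Set $q=q_j$, $Q=q_{j+1}$. Apply claim 1 of Lemma~\ref{block_lem} to $\{0,\dots,Q-1\}$. It shows that the $l$-th smallest of the numbers $\|k\al\|$, $1\le k<Q$, is at least $l/(4Q)$. Since $k\ga_k$ is nonincreasing, equation~\eqref{d_eq} and the rearrangement inequality yield
\begin{equation}\label{low_eq}
\sum_{1\le k<Q}\ga_kd_j(k)\le\frac{\pi}{2Q}\sum_{1\le k<Q}\frac{k\ga_k}{\|k\al\|}
\le\frac{\pi}{2Q}\sum_{1\le l<Q}l\ga_l\,\frac{4Q}l\le2\pi\Ga(1).
\end{equation}
We cut the range $k\ge Q$ into blocks of length $q$, and bound $\ga_k$ on each block by its first value. By monotonicity, $q\sum_{i\ge0}\ga_{Q+iq}\le q\ga_Q+\Ga(Q)$. Claim 2 of Lemma~\ref{block_lem} gives
\begin{align}
\sum_{k\ge Q}\ga_kd_j(k)&\le4(1+\log q)\big(q\ga_Q+\Ga(Q)\big),\label{high_eq}\\
\frac1q\sum_{k\ge Q}\ga_kd_j(k)^2&\le27\big(q\ga_Q+\Ga(Q)\big).\label{high2_eq}
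\end{align}
Moreover, $Q\ga_Q\sum_{l\le Q}1/l\le\Ga(1)$, and hence $q\ga_Q(1+\log q)\le2\Ga(1)$.

\noindent 1. We have $|\vp_q(x)|\le2\sum_{k\ge1}\ga_kd_j(k)$. The claim follows from equations~\eqref{low_eq} and~\eqref{high_eq}.

\noindent 2. For any $x$ we have
\begin{align*}
\frac1q\sum_{n=0}^{q-1}\big(\vp_{n+1}(x)-\vp_{-n}(x)\big)
&=\sum_{|i|<q}\Big(1-\frac{|i|}q\Big)\vp(x+i\al)\\
&=\sum_{k\ne0}\hvp(k)e(kx)F_q(k\al).
\end{align*}
Here $F_q(k\al)=d_j(k)^2/q\le d_j(k)$. By equations~\eqref{low_eq} and~\eqref{high2_eq}, the right hand side is bounded independently of $j$. At a crossing point the left hand side would tend to $+\infty$ or to $-\infty$.
\end{proof}

The next proposition shows that the term $\Ga(q_{j+1})\log q_j$ cannot be removed.

\begin{prop}\label{lower_prop}
Let $\ga$ be a summable majorant. Set
\begin{equation}\label{example_eq}
\vp(x)=\sum_{k\ge1}\ga_k\,\frac{\cos2\pi kx-\cos2\pi k(x+\al)}{|\sin\pi k\al|}.
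\end{equation}
Then $\vp\in\FF(\ga)$, and for $0<13|n|\le q_{j+1}$ we have
\begin{equation}\label{lower_eq}
\vp_n(0)\ge\frac1\pi\,\Ga(q_{j+1})\log|n|.
\end{equation}
\end{prop}
\begin{proof}
The $k$-th term in equation~\eqref{example_eq} equals $\pm2\ga_k\sin(2\pi kx+\pi k\al)$. Thus the series converges uniformly, $\vp$ is centered, and $|\hvp(k)|=\ga_{|k|}$. The ergodic sums of each term telescope, and we obtain
$$
\vp_n(0)=2\sum_{k\ge1}\ga_k\,g_n(k\al),\qquad g_n(\theta)=\frac{\sin^2\pi n\theta}{|\sin\pi\theta|}.
$$
Since $g_{-n}=g_n$, we may assume that $n>0$.

On $[0,1]$ the function $g_n$ coincides with $P(\theta)=\sum_{l=1}^n\sin(2l-1)\pi\theta$. Therefore
$$
\int_Xg_n=\frac2\pi\sum_{l=1}^n\frac1{2l-1}\ge\frac1\pi\log n.
$$
As $P(\theta+1)=-P(\theta)$, Bernstein's inequality gives
$\Var(g_n)=\int_0^1|P'|\le2\pi n\int_Xg_n$.

Set $Q=q_{j+1}$, so that $Q\ge4\pi n$. By equation~\eqref{dk_eq}, the sum of $g_n(k\al)$ over any $Q$ consecutive integers is at least $(Q/2\pi)\log n$. We apply this to the blocks $(i-1)Q<k\le iQ$, $i\ge1$. Since $g_n\ge0$ and $\ga$ is decreasing,
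$$
\vp_n(0)\ge\frac{\log n}\pi\sum_{i\ge1}Q\ga_{iQ}\ge\frac{\log n}\pi\,\Ga(Q).\qedhere
$$
\end{proof}

\subsection{Nonsummable majorants}
\hfill\break
By unique ergodicity, $\vp_n=o(|n|)$ for any continuous, centered $\vp$. When $\sum\ga_k=\infty$, there is no other restriction on the speed of escape.

\begin{prop}\label{fast_prop}
Let $\ga$ be a majorant with $\sum\ga_k=\infty$. Let $\sigma(n)=o(n)$ be a positive sequence, and let $s_+,s_-\in\{\pm1\}$. Then there is $\vp\in\FF(\ga)$ such that for all large $n$
$$
s_+\vp_n(0)\ge\sigma(n),\qquad s_-\vp_{-n}(0)\ge\sigma(n).
$$
\end{prop}
\begin{proof}
Set
$$
\kappa_K(x)=\Big(\sum_{k=1}^K\ga_k\Big)^{-1}\sum_{k=1}^K\ga_k\cos2\pi kx.
$$
Then $|\kappa_K|\le1=\kappa_K(0)$. By Abel summation, the second sum is at most $\ga_1/|\sin\pi x|$ in modulus. Hence, as $K\to\infty$, the functions $\kappa_K$ tend to zero uniformly outside any neighborhood of $0$.

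Choose integers $1=N_0<N_1<\cdots$ such that for $m\ge1$ we have $N_m\ge2^{m+5}N_{m-1}$, and $\sigma(n)\le2^{-m-2}n$ for all $n>N_m$. Write $s(i)=s_+$ for $i\ge0$ and $s(i)=s_-$ for $i<0$. For $m\ge1$ define
$$
G_m(i)=2^{-m}s(i)\min(|i|,\,2N_m-|i|)\quad\mbox{for }|i|\le2N_m,
$$
and $G_m(i)=0$ for other integers $i$. Set $g_m(x)=\sum_iG_m(i)\kappa_K(x-i\al)$ and
$$
f_m(x)=g_m(x+\al)-g_m(x)=\sum_i\big(G_m(i+1)-G_m(i)\big)\kappa_K(x-i\al).
$$
The points $i\al$ are distinct and these sums are finite. So we can take $K=K(m)$ large enough to ensure the following:

\noindent i) $\sum_{|i|\le2N_m}|\kappa_K(x-i\al)|\le2$ for all $x$;

\noindent ii) $|g_m(n\al)-G_m(n)|\le2^{-m}$ for $|n|\le N_{m+1}$;

\noindent iii) $|\widehat{f_m}(k)|\le2^{-m}\ga_{|k|}$ for $k\ne0$.

By i), we have $|f_m|\le2^{1-m}$ and $|g_m|\le2^{1-m}N_m$. Together with iii), this shows that $\vp=\sum_{m\ge1}f_m$ belongs to $\FF(\ga)$.

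Let $m\ge1$ and $N_m<|n|\le N_{m+1}$. We have
$$
s(n)\vp_n(0)=\sum_{l\ge1}s(n)\big(g_l(n\al)-g_l(0)\big).
$$
The terms with $l<m$ add up to at least $-4N_{m-1}$. By ii), a term with $l\ge m$ is at least $s(n)G_l(n)-2^{1-l}$. The numbers $s(n)G_l(n)$ are nonnegative, and $s(n)G_{m+1}(n)=2^{-m-1}|n|$. Hence
$$
s(n)\vp_n(0)\ge2^{-m-1}|n|-2-4N_{m-1}\ge2^{-m-2}|n|\ge\sigma(|n|).\qedhere
$$
\end{proof}

\subsection{The criterion and its applications}

\begin{thm}\label{main_thm}
Let $\al$ be irrational, and let $\ga$ be a majorant.

\noindent{\em 1.} There exists $\vp\in\FF(\ga)$ such that $\rho_{\al,\vp}$ is a Besicovitch transformation iff
\begin{equation}\label{crit_eq}
\lim_{j\to\infty}\Ga(q_{j+1})\log q_j=\infty.
\end{equation}
This includes the case $\sum\ga_k=\infty$. If equation~\eqref{crit_eq} fails, then no function in $\FF(\ga)$ has an escaping point.

\noindent{\em 2.} There exists $\vp\in\FF(\ga)$ with a crossing point iff $\sum\ga_k=\infty$.
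\end{thm}
\begin{proof}
If $\sum\ga_k=\infty$, both claims follow from Proposition~\ref{fast_prop} with $\sigma(n)=\sqrt n$ and $s_+=-s_-$. Assume that $\ga$ is summable. Then claim 2 is contained in Proposition~\ref{upper_prop}.

Suppose that equation~\eqref{crit_eq} holds, and let $\vp$ be given by equation~\eqref{example_eq}. For $n\ne0$ let $j$ be the index such that $q_j<13|n|\le q_{j+1}$. By equation~\eqref{lower_eq},
$$
\pi\vp_n(0)\ge\Ga(q_{j+1})\log q_j-\Ga(1)\log13.
$$
Thus $0$ is a discrete point.

Suppose that equation~\eqref{crit_eq} fails, and let $\vp\in\FF(\ga)$. By Proposition~\ref{upper_prop}, the functions $\vp_{q_j}$ are uniformly bounded along a subsequence, and so are the functions $\vp_{-q_j}$. Hence no point escapes.
\end{proof}

The majorant $\ga_k=1/k$ gives the answer to Problem 1 of \cite{FL}.

\begin{cor}
For every irrational $\al$ there is a continuous function $\vp$ with $\hvp(k)=O(1/|k|)$ such that $\rho_{\al,\vp}$ is a Besicovitch transformation.
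\end{cor}

\begin{cor}\label{log_cor}
Let $s\ge0$. Consider the Besicovitch transformations $\rho_{\al,\vp}$ with $\hvp(k)=O(1/(|k|\log^s|k|))$.

\noindent{\em 1.} If $s\le1$, they exist for every irrational $\al$.

\noindent{\em 2.} If $1<s<2$, they exist iff $(\log q_{j+1})^{s-1}=o(\log q_j)$. In particular, they exist whenever $\al$ is not a Liouville number.

\noindent{\em 3.} If $s\ge2$, they do not exist for any $\al$.
\end{cor}
\begin{proof}
Take $\ga_k=1/(k\log^s(k+1))$. This majorant is summable iff $s>1$, and then $\Ga(N)$ has the order of $(\log N)^{1-s}$. If $\al$ is not a Liouville number, then $\log q_{j+1}=O(\log q_j)$. Now apply Theorem~\ref{main_thm}.
\end{proof}

\section{The size of the set of escaping points}\label{dimension}

Let $\vp:X\to\R$ be a continuous, centered function with $\hvp(k)=O(1/|k|)$. After multiplying $\vp$ by a constant, we assume that $|\hvp(k)|\le1/|k|$. Set
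$$
t_j=\lfloor\log_2q_j\rfloor,\qquad h_j=t_{j+1}-t_j.
$$
Since $t_{j+2}\ge t_j+1$, at most $2T+2$ indices satisfy $t_j\le T$. The intervals $[l2^{-u},(l+1)2^{-u})\subset X$ are the {\em dyadic intervals of generation $u$}.

\subsection{A decomposition of ergodic sums}

\begin{defin}
A {\em label} is a triple of integers $r=(j,a,b)$ with $j\ge2$, $a,b\ge0$, and $2^b<q_j$. Its {\em weight} is $m=a+b$. Let $i$ be the least index such that $2^bq_i\ge q_j$. Set $u=t_i$, $v=t_j+a$. The interval $W_r=[u,v]\subset\R$ is the {\em window} of $r$.
\end{defin}

When several labels are involved, we write $m(r)$, $i(r)$, and so on. Note that $1\le i\le j$, so that $W_r$ contains $[t_j,t_j+a]$. The inequality $2^bq_{i-1}<q_j$ gives $b\le t_j-t_{i-1}$. Hence
\begin{equation}\label{weight_eq}
m\le v-u+h_{i-1}.
\end{equation}

Fix $j\ge2$. Given $k\ne0$, let $a$ and $b$ be the least nonnegative integers such that
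$$
|k|\le2^aq_j,\qquad \|k\al\|\le2^b/q_j.
$$
Since $\|k\al\|\le1/2$, the triple $r=(j,a,b)$ is a label. Let $\Lambda_r$ be the set of all $k$ which give this label, and let $P_r$ be the part of the Fourier series of $\vp_{q_j}$ with frequencies in $\Lambda_r$. The Fourier series of $\vp$ converges uniformly, and therefore for every $x$
\begin{equation}\label{decomp_eq}
\vp_{q_j}(x)=\sum_{a\ge0}\sum_bP_{(j,a,b)}(x).
\end{equation}

\begin{lem}\label{sieve_lem}
Let $r=(j,a,b)$ be a label with window $[u,v]$.

\noindent{\em 1.} We have $|P_r|\le50$ and $|P_r'|\le100\pi\,2^aq_j$.

\noindent{\em 2.} There is an absolute constant $C$ with the following property. For any dyadic interval $I$ of generation $u$ and any $\tau\in X$,
$$
\sum_J\sup_{x\in J}|P_r(x+\tau)|^2\le C,
$$
where $J$ runs over the dyadic intervals of generation $v$ contained in $I$.
\end{lem}
\begin{proof}
Write $q=q_j$ and $P(x)=P_r(x+\tau)=\sum_{k\in\Lambda_r}c_ke(kx)$.

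\noindent 1. The range $|k|\le2^aq$ is covered by $3\cdot2^a$ blocks of $q$ consecutive integers. By Lemma~\ref{block_lem}, each block contains at most $5\cdot2^b$ elements of $\Lambda_r$. Thus $\Lambda_r$ has at most $15\cdot2^m$ elements.

Let $k\in\Lambda_r$. If $|k|\ge q$, then $|k|\ge2^{a-1}q$, and the first two bounds in equation~\eqref{d_eq} give $d_j(k)\le2^{-b}q$. If $|k|<q$, then $a=0$ and $\|k\al\|>2^{b-1}/q$; for $b=0$ this follows from equation~\eqref{cf_eq}. In this case the third bound in equation~\eqref{d_eq} gives $d_j(k)\le\pi2^{-b}|k|$. In both cases $|c_k|\le\pi2^{-m}$. Consequently,
\begin{equation}\label{coef_eq}
\sum|c_k|\le50,\qquad\sum|c_k|^2\le150\cdot2^{-m}.
\end{equation}
The first of these inequalities implies claim 1.

\noindent 2. Set $N=2^u$ and $i=i(r)$, so that $N\le q_i<2N$. By Lemma~\ref{block_lem}, the number of elements of $\Lambda_r$ among any $N$ consecutive integers is at most
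$$
1+4\cdot2^bq_i/q\le5\cdot2^bq_i/q\le R,\qquad\mbox{where } R=10\cdot2^{m-(v-u)}.
$$
Let $x_0$ be the center of $I$. Then
\begin{align*}
\int_I|P|^2&\le\frac{\pi^2}{4N}\int_XF_N(x-x_0)|P(x)|^2dx\\
&\le\frac{\pi^2}{4N}\sum_{|k-k'|<N}|c_kc_{k'}|\le\frac{5R}N\sum|c_k|^2.
\end{align*}
By equation~\eqref{coef_eq}, this is at most $7500\cdot2^{-v}$. All frequencies satisfy $|k|\le2^{v+1}$, so the same argument gives $\int_I|P'|^2\le7500(4\pi)^22^v$. It remains to sum over $J$ the elementary inequality
$$
\sup_J|P|^2\le2^{v+1}\int_J|P|^2+2^{1-v}\int_J|P'|^2.\qedhere
$$
\end{proof}

\subsection{Escaping points and large values}
\hfill\break
Fix $0<\ve<1/2$. For $L\ge0$ set $S(L)=\sum_{m\ge L}(m+1)2^{-\ve m}$. Choose $m_0\ge1$ so large that
\begin{equation}\label{m0_eq}
S(m_0)\le\ve/6,\qquad C(8m^3+1)\le2^{\ve m}\ \mbox{ for all }m\ge m_0.
\end{equation}

Let $r=(j,a,b)$ be a label of weight $m$. We denote by $E_r$ the set of $x\in X$ such that $|P_r(x+\tau)|>2^{-\ve m}$ for at least one
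$$
\tau\in\{0\}\cup\{(q_{j+1}-sq_j)\al:\ 1\le s\le8m^3\}.
$$
We also introduce the {\em enlarged window} $W_r^*=[u-2\ve m,\,v+2\ve m]$. Claim 2 of Lemma~\ref{sieve_lem} and equation~\eqref{m0_eq} give the following.

\begin{cor}\label{count_cor}
If $m\ge m_0$, then a dyadic interval of generation $u$ contains at most $2^{3\ve m}$ dyadic intervals of generation $v$ that meet $E_r$.
\end{cor}

The next lemma is the only place where escape is used. The translations $\tau$ serve to handle large partial quotients.

\begin{lem}\label{escape_lem}
Suppose that $\vp_n(x)\to+\infty$ as $n\to+\infty$. Then for every sufficiently large $j$ there is a label $r$ such that
\begin{equation}\label{cover_eq}
m(r)\ge m_0,\qquad x\in E_r,\qquad[t_j,t_{j+1}]\subset W_r^*.
\end{equation}
\end{lem}
\begin{proof}
Equation~\eqref{decomp_eq} and claim 1 of Lemma~\ref{sieve_lem} yield the following implication for any $L\ge0$ and $j\ge2$.

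\smallskip
\noindent$(*)$ If $\vp_{q_j}(x)>50(L+1)^2+S(0)$, then $x\in E_r$ for some label $r=(j,a,b)$ of weight at least $L$.
\smallskip

Choose $H\ge2m_0$ such that for all $h>H$ we have
\begin{gather*}
50(h/\ve+1)^2+S(0)<h^3\le2^{h-2},\\
400\pi(h/\ve+1)^2h^32^{-\ve h}\le1/2,\qquad S(h/2)\le1/4.
\end{gather*}
Set $h=h_j$, $q=q_j$, $Q=q_{j+1}$. If $h\le H$ and $j$ is large, we apply $(*)$ with $L=H/\ve$. The window of the resulting label contains $t_j$, and $h\le\ve m$. This gives equation~\eqref{cover_eq}.

Let now $h>H$. Then $Q/q>2^{h-1}$, and hence $Q-h^3q\ge Q/2$. For $1\le s\le h^3$ set $y_s=x+(Q-sq)\al$. We have
\begin{equation}\label{split_eq}
\vp_Q(x)=\vp_{Q-h^3q}(x)+\sum_{s=1}^{h^3}\vp_q(y_s).
\end{equation}
If $j$ is large, then $\vp_{Q-h^3q}(x)\ge0$ and $\vp_q(x)\ge2$. There are two possibilities.

\noindent a) We have $\vp_q(y_s)\ge1$ for all $s$. By equation~\eqref{split_eq}, $\vp_Q(x)\ge h^3$. We apply $(*)$ with the index $j+1$ and $L=h/\ve$. The window of the resulting label contains $t_{j+1}$, and again $h\le\ve m$.

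\noindent b) We have $\vp_q(x)-\vp_q(y)>1$ for some $y=y_s$. By equation~\eqref{cf_eq}, $\|y-x\|\le2h^3/Q$. We expand $\vp_q(x)-\vp_q(y)$ by equation~\eqref{decomp_eq}. By Lemma~\ref{sieve_lem}, the labels $(j,a,b)$ with $a\le(1-\ve)h$ and $m<h/\ve$ contribute at most
$$
(h/\ve+1)^2\cdot100\pi\,2^{(1-\ve)h}q\cdot\frac{2h^3}Q\le\frac12.
$$
The other labels have weight $m\ge h/2$. If all of them satisfied $|P_r|\le2^{-\ve m}$ at both $x$ and $y$, they would contribute at most $2S(h/2)\le1/2$, which is impossible. Hence one of them, say $r$, violates this inequality at $x$ or at $y$. Since $s\le h^3\le8m^3$, we have $x\in E_r$. The window of $r$ contains $[t_j,t_j+a]$. Either $h\le\ve m$, or $h-a<\ve h\le2\ve m$. In both cases $W_r^*$ contains $[t_j,t_{j+1}]$.
\end{proof}

\subsection{Hausdorff and packing dimensions}

\begin{thm}\label{dim_thm}
Let $\al$ be irrational, and let $\vp:X\to\R$ be a continuous, centered function with $\hvp(k)=O(1/|k|)$. Then the set of escaping points of $\vp$ has Hausdorff dimension zero.
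\end{thm}
\begin{proof}
The function $\psi(x)=-\vp(-x-\al)$ satisfies the same assumptions as $\vp$, and $\vp_{-n}(x)=\psi_n(-x)$. Considering $\pm\vp$ and $\pm\psi$, we see that it suffices to treat the points with $\vp_n(x)\to+\infty$ as $n\to+\infty$.

Fix $\ve$ and $m_0$ as above, and fix $j_0\ge2$. Let $Y$ be the set of $x$ such that for every $j\ge j_0$ some label satisfies equation~\eqref{cover_eq}. We will show that $\dim_HY\le33\ve$. By Lemma~\ref{escape_lem}, this implies the theorem, since $j_0$ takes countably many values and $\ve$ is arbitrary.

Let $T\ge1$ be an integer. We call a finite set $\RR$ of labels {\em $T$-admissible} if the following holds:

\noindent i) all weights are at least $m_0$, and their sum is at most $4T$;

\noindent ii) all windows are contained in $[0,T]$;

\noindent iii) the set $[0,T]\setminus\bigcup_{r\in\RR}W_r$ has length at most $t_{j_0}+16\ve T$.

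\noindent Let $Y_T$ be the union of the sets $\bigcap_{r\in\RR}E_r$ over all $T$-admissible $\RR$.

\medskip
\noindent 1. {\em Every $x\in Y$ belongs to $Y_T$ for arbitrarily large $T$.}

Let $j_1>j_0$. For each $j_0\le j<j_1$ pick a label satisfying equation~\eqref{cover_eq}. The union of their enlarged windows is an interval $U\supset[t_{j_0},t_{j_1}]$. Let $\RR$ be a minimal subset of these labels whose enlarged windows cover $U$. Among three intervals with a common point, one is contained in the union of the other two. Hence no point belongs to more than two of the intervals $W_r^*$, $r\in\RR$.

Let $T=\max_{r\in\RR}v(r)$. Then ii) holds, and the lengths of the windows add up to at most $2T$. The windows of labels with the same index $i=i(r)$ share the point $t_i\le T$. Thus each index occurs at most twice, and $\sum_rh_{i(r)-1}\le2T$. Equation~\eqref{weight_eq} now gives i). Since $[t_{j_0},T]\subset U$ and $W_r^*\setminus W_r$ has length $4\ve m(r)$, we obtain iii). Therefore $x\in Y_T$. Finally, $t_{j_1}\le T+8\ve T$, so that $T\to\infty$ as $j_1\to\infty$.

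\medskip
\noindent 2. {\em There are at most $2^{5\ve T}$ sets that are $T$-admissible.}

At most $(2T+2)(m+1)$ labels of weight $m$ have windows in $[0,T]$. By i), an admissible set satisfies $1\le2^{4\ve T}\prod_{r\in\RR}2^{-\ve m(r)}$. Summing over $\RR$, we bound the number of admissible sets by
$$
2^{4\ve T}\prod_{m\ge m_0}(1+2^{-\ve m})^{(2T+2)(m+1)}\le2^{4\ve T}\exp\big(4T\,S(m_0)\big).
$$
By equation~\eqref{m0_eq}, this is at most $2^{5\ve T}$.

\medskip
\noindent 3. {\em If $\RR$ is $T$-admissible, then $\bigcap_{r\in\RR}E_r$ meets at most $2^{t_{j_0}+28\ve T}$ dyadic intervals of generation $T$.}

We discard, one at a time, labels whose windows are contained in other windows. The remaining labels $r_1,\dots,r_p$ can be ordered so that both endpoints of their windows $[u_l,v_l]$ increase with $l$. Set $v_0=0$. By Corollary~\ref{count_cor}, a dyadic interval of generation $v_{l-1}$ contains at most
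$$
2^{\max(u_l-v_{l-1},\,0)}\cdot2^{3\ve m(r_l)}
$$
dyadic intervals of generation $v_l$ that meet $E_{r_l}$. We multiply these bounds, and include the factor $2^{T-v_p}$ for the last generations. The sum $T-v_p+\sum_l\max(u_l-v_{l-1},0)$ is the length in iii), and $\sum_l3\ve m(r_l)\le12\ve T$. This proves the claim.

\medskip
By steps 2 and 3, the set $Y_T$ is covered by at most $2^{t_{j_0}+33\ve T}$ intervals of length $2^{-T}$. By step 1, $Y\subset\bigcup_{T\ge T_0}Y_T$ for every $T_0$. Hence the $s$-dimensional Hausdorff measure of $Y$ vanishes for all $s>33\ve$.
\end{proof}

We close with an example showing that Theorem~\ref{dim_thm} has no analog for the packing dimension. In particular, the set of discrete points may be uncountable.

\begin{exa}\label{pack_exa}
Let $\al$ satisfy $q_{j+1}\ge e^{q_j}$ for all $j$. Set $\theta_j=q_j\al-p_j$, $M_j=q_j/j^2$, $\eta_j=e^{-M_j}$, and
$$
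H_j(y)=-\log|1-(1-\eta_j)e(y)|=\sum_{l\ge1}\frac{(1-\eta_j)^l}l\cos2\pi ly.
$$
We consider only indices $j\ge j_0$, where $j_0$ is large. Then $|H_j|\le M_j$; moreover, $H_j(y)\ge0$ for $\|y\|\le1/6$, and $H_j(y)\ge M_j-3$ for $\|y\|\le2\eta_j$. Termwise integration shows that the integral of $H_j$ over any interval is at most $1$ in modulus. Define
$$
\vp(x)=\sum_{j\ge j_0}\frac1{q_j}\int_0^1H_j(q_jx+s\theta_j)\,ds.
$$
The $j$-th term is bounded by $1/j^2$, so $\vp$ is continuous and centered. The Fourier coefficients of this term vanish unless $q_j$ divides $k$, and they are bounded by $|k|^{-1}\exp(-\eta_j|k|/q_j)$. For a given $k\ne0$, all contributing indices but at most one satisfy $q_{j+1}\le|k|$. Since $\sum_j\exp(-\eta_jq_{j+1}/q_j)<\infty$, we get $\hvp(k)=O(1/|k|)$.

The ergodic sums are
$$
\vp_n(x)=\sum_{i\ge j_0}\frac1{q_i}\int_0^nH_i(q_ix+s\theta_i)\,ds.
$$
Suppose that $\|q_ix\|\le\eta_i$ for all $i\ge j_0$. Let $j\ge j_0$ and $q_j\le10|n|<q_{j+1}$. By equation~\eqref{cf_eq}, the integrands with $i\ge j$ are nonnegative. The one with $i=j$ is at least $M_j-3$ for $|s|\le q_j/10$. A term with $i<j$ is at most $2q_{i+1}/q_i$ in modulus, and the sum of these bounds is $o(M_j)$. Hence
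$$
\frac n{|n|}\,\vp_n(x)\ge\frac{M_j}{10}-o(M_j),
$$
and $x$ is a crossing point.

The condition $\|q_jx\|\le\eta_j$ defines $q_j$ equally spaced closed intervals. At each stage we keep those contained in the intervals kept at the preceding stage. The intersection is a Cantor set $K$ of crossing points. An interval of stage $j$ contains at least $\eta_jq_{j+1}/q_j=q_{j+1}^{1-o(1)}$ intervals of stage $j+1$, and these are at least $1/(2q_{j+1})$ apart. Thus every nonempty, relatively open subset of $K$ has upper box dimension $1$. A compact set with this property has packing dimension $1$ \cite[Chapter 3]{Fa}.
\end{exa}

\end{document}
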